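\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\alt}{alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Failure of the Weak Lefschetz Property]{Monomial almost complete
intersections without the Weak Lefschetz Property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore, Mir\'o-Roig and Nagel proved that the level algebra
$K[x_1,\dots,x_r]/(x_1^r,\dots,x_r^r,x_1\cdots x_r)$ fails the Weak
Lefschetz property for every field $K$ and every $r \geq 3$. Earlier
proofs depend on an inequality for its Hilbert function, obtained by
basic double linkage. We give an elementary proof that needs no such
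inequality. Instead, a reflection of exponent vectors shows that the
critical multiplication map restricts to a square matrix on a suitable
ideal.
\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra $A$ over a field $K$ has the {\em Weak
Lefschetz property (WLP)} if, for some linear form $L$, each of the maps
\[
\times L : A_{j-1} \to A_j
\]
is injective or surjective. In characteristic zero all monomial complete
intersections have this property (\cite{stanley}, \cite{watanabe}). One
more generator can destroy it, as Brenner and Kaid \cite{BK} showed with
the ideal $(x^3,y^3,z^3,xyz)$. Migliore, Mir\'o-Roig and Nagel
(\cite{MMN}, Theorem 4.3) extended this example to all codimensions and
all characteristics: for $r \geq 3$, the level algebra
\begin{equation} \label{def of A}
A = K[x_1,\dots,x_r]/(x_1^r,\dots,x_r^r,\ x_1 x_2\cdots x_r)
\end{equation}
does not have the WLP. The purpose of this note is to give a short proof
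of their theorem.

Set $d = \binom{r}{2}$. The argument in \cite{MMN} has two parts. One
shows that $\times L : A_{d-1} \to A_d$ is not surjective, by means of
liaison and two identities for a Vandermonde determinant. The other shows
that
\begin{equation} \label{ineq}
\dim_K A_{d-1} \geq \dim_K A_d,
\end{equation}
by means of two sequences of basic double links and the theorem of
Stanley and Watanabe. Altafi and Lundqvist (\cite{AL}, Remark 5.1),
working in characteristic zero, shortened the first part by noting that
the Vandermonde determinant in all $r$ variables belongs to the inverse
system of $A/(x_1+\cdots+x_r)$. Holleben (\cite{holleben}, Theorem 6.7)
reproved the whole theorem and extended it to a large class of simplicial
complexes. He too passes through (\ref{ineq}), which he obtains from a
count of compositions and a basic double link (\cite{holleben},
Theorem 6.6).

Our proof does without (\ref{ineq}). We observe that the monomials
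missing exactly one variable, or exactly two cyclically adjacent
variables, span an {\em ideal} $M$ of $A$, and that a reflection matches
those of degree $d-1$ with those of degree $d$. Hence a single monomial
of $M_d$ that is not a multiple of $L$ rules out both surjectivity and
injectivity. The rest of $A$ is never counted. We use no linkage, no
unimodality and no Lefschetz theorem. We also treat every linear form
directly, so finite fields need no separate discussion.

Several ingredients come from earlier work. Step 1 of our proof is a
variant of the Vandermonde argument of \cite{MMN} and \cite{AL}. The
strategy of disproving injectivity and surjectivity together, without the
Hilbert function, is discussed in Section 2 of \cite{AL}, where earlier
uses are traced to \cite{BMMNZ} and \cite{MNS}. Holleben's count already
weighs the monomials with the two largest support sizes against each
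other. The contribution here is Step 2, where restricting to $M$ replaces
the inequality.

In Section \ref{tools} we fix notation and make two simple observations.
The theorem is proved in Section \ref{main}. In Section \ref{final} we
show that (\ref{ineq}), although no longer needed, is also easily
recovered from $M$.

\tableofcontents

\section{Tools for the proof} \label{tools}

From now on $K$ is any field, $r \geq 3$, $d = \binom{r}{2}$, and $A$ is
the algebra (\ref{def of A}). For a monomial
$x^a = x_1^{a_1}\cdots x_r^{a_r}$ we write
\[
Z(a) = \{ i \mid a_i = 0 \}.
\]
The monomials $x^a$ with all $a_i \leq r-1$ and $Z(a) \neq \emptyset$
form a $K$-basis of $A$. We call them {\em basis monomials}. All other
monomials are zero in $A$.

\begin{lemma} \label{level}
The algebra $A$ is level, i.e.\ its socle lies in a single degree.
\end{lemma}

\begin{proof}
The socle is spanned by the basis monomials that are maximal under
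divisibility. These are the $r$ monomials $\prod_{j \neq i} x_j^{r-1}$,
each of degree $(r-1)^2$.
\end{proof}

The next observation uses the rescaling from \cite{MMN}, Proposition 2.2.

\begin{lemma} \label{normal form}
Every linear form is carried by a graded automorphism of $A$ to
$x_1 + \cdots + x_s$, for some $s$ with $0 \leq s \leq r$.
\end{lemma}

\begin{proof}
Permute the variables and multiply them by non-zero scalars. Both
operations preserve the defining ideal of $A$.
\end{proof}

\section{Failure of the WLP in any codimension} \label{main}

\begin{theorem}[Migliore, Mir\'o-Roig, Nagel] \label{main thm}
Let $K$ be a field and let $r \geq 3$. Then the level Artinian algebra
\[
A = K[x_1,\dots,x_r]/(x_1^r,\dots,x_r^r,\ x_1 x_2\cdots x_r)
\]
does not have the WLP. More precisely, for $d = \binom{r}{2}$ and every
linear form $L$, the map $\times L : A_{d-1} \to A_d$ is neither
surjective nor injective.
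\end{theorem}

\begin{proof}
The algebra is level by Lemma \ref{level}, and by Lemma \ref{normal form}
we may take $L = x_1 + \cdots + x_s$. Consider the basis monomial
\[
m = x_1^0 \, x_2^1 \cdots x_r^{r-1} \in A_d .
\]

\medskip

\noindent {\bf Step 1.} {\em The monomial $m$ is not in $LA$. In
particular, the map is not surjective.}

Let the symmetric group $S_s$ act on $A$ by permuting $x_1,\dots,x_s$,
and put
\[
\alt(f) = \sum_{\sigma \in S_s} \sgn(\sigma)\, \sigma(f).
\]
Suppose that $m = Lf$. Since $A$ is also graded by the total degree in
$x_1,\dots,x_s$, we may assume that every monomial of $f$ has degree
$\binom{s}{2}-1$ in these variables. A sum of $s$ distinct non-negative
integers is at least $\binom{s}{2}$, so each such monomial $u$ is fixed
by a transposition $\tau \in S_s$. The terms of $\alt(u)$ indexed by
$\sigma$ and $\sigma\tau$ then cancel, in any characteristic. Thus
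$\alt(f) = 0$. As $L$ is invariant, we get $\alt(m) = L \alt(f) = 0$.
This is impossible, because $\alt(m)$ is a signed sum of $s!$ distinct
basis monomials.

\medskip

\noindent {\bf Step 2.} {\em The map is not injective.}

Read indices modulo $r$. Let $M \subset A$ be the span of the basis
monomials $x^a$ such that
\[
Z(a) = \{i\} \quad \text{or} \quad Z(a) = \{i,i+1\}
\qquad \text{for some } i.
\]
Multiplying by a variable cannot enlarge $Z(a)$, and every non-empty
subset of one of these sets is again one of them. Hence $M$ is an ideal.

Since $r \geq 3$, the index $i$ is determined by $a$. So the exponent
vectors of the monomials of $M$ form the disjoint union of the $r$ boxes
\[
B_i = \{ a \mid a_i = 0, \ \ 0 \leq a_{i+1} \leq r-1, \ \
1 \leq a_j \leq r-1 \text{ for } j \neq i,i+1 \}.
\]
Reflect $B_i$ in its center:
\[
a_{i+1} \mapsto r-1-a_{i+1}, \qquad a_j \mapsto r - a_j
\quad (j \neq i,i+1).
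\]
This involution of $B_i$ sends degree $e$ to degree
$(r-1) + r(r-2) - e = 2d-1-e$. Therefore
\[
\dim_K M_{d-1} = \dim_K M_d .
\]
Now $m \in M_d$, because $x_1$ is the only variable missing from $m$. By
Step 1, the restriction $\times L : M_{d-1} \to M_d$ is not surjective.
Its source and target have the same dimension, so it has a non-zero
kernel. Hence so does $\times L : A_{d-1} \to A_d$.
\end{proof}

\begin{example}
For $r = 3$, the ideal $M$ is the maximal ideal of $A$, with dimensions
$3, 6, 6, 3$ in degrees $1, 2, 3, 4$. For larger $r$, the ideal $M$
retains these ``twin peaks,'' although $A$ need not. Here are the
dimensions for $r = 5$, with the degrees $d-1$ and $d$ in boldface.

\medskip

\begin{center}
{\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccccccccccccccc}
degree & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & {\bf 9} & {\bf 10} & 11 & 12
& 13 & 14 & 15 & 16 \\ \hline
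$A$ & 1 & 5 & 15 & 35 & 70 & 120 & 180 & 240 & 285 & {\bf 300} &
{\bf 280} & 230 & 165 & 100 & 50 & 20 & 5 \\
$M$ & 0 & 0 & 0 & 5 & 20 & 50 & 100 & 160 & 215 & {\bf 250} & {\bf 250}
& 215 & 160 & 100 & 50 & 20 & 5
\end{tabular}
}
\end{center}
\end{example}

\begin{remark}
The hypothesis $r \geq 3$ was used only to make the boxes disjoint. For
$r = 2$ both boxes contain the zero vector, and indeed
$K[x,y]/(x^2,y^2,xy)$ has the WLP.
\end{remark}

\section{Final Comments} \label{final}

The proof of Theorem \ref{main thm} is complete, and nothing below is
needed for it. The proof in \cite{MMN} also shows that surjectivity,
rather than injectivity, is what the Hilbert function predicts. We
conclude by recovering this extra information.

\begin{proposition}
One has $\dim_K A_{d-1} \geq \dim_K A_d$.
\end{proposition}

\begin{proof}
By Step 2 it suffices to prove the same inequality for $A/M$. Put
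$b = t + t^2 + \cdots + t^{r-1}$. As in \cite{holleben}, we sort the
monomials by their support. This shows that the Hilbert series of $A/M$
is a sum of powers $b^k$ with $0 \leq k \leq r-2$. For these $k$ we have
$kr/2 \leq d - r/2 < d-1$. So we only need the classical fact that the
coefficient $p_j$ of $t^j$ in $b^k$, for $j \in \mathbb{Z}$, is a
non-increasing function of $|j - kr/2|$.

This fact is clear for $k = 0$, and we assume it for some $k$. The
coefficients $q_j$ of $b^{k+1}$ are symmetric about $(k+1)r/2$, since
$t^r b(1/t) = b(t)$. From $(1-t)b = t - t^r$ we get
\[
q_j - q_{j-1} = p_{j-1} - p_{j-r}.
\]
If $2j-1 \geq (k+1)r$, then $j-1$ is at least as far from $kr/2$ as
$j-r$ is, so $q_j \leq q_{j-1}$. This proves the fact for $k+1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AL} N.\ Altafi and S.\ Lundqvist, {\em Forcing the weak
Lefschetz property for equigenerated monomial ideals}, arXiv:2306.03188.

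\bibitem{BMMNZ} M.\ Boij, J.\ Migliore, R.\ M.\ Mir\'o-Roig, U.\ Nagel
and F.\ Zanello, {\em On the shape of a pure $O$-sequence}, Mem.\ Amer.\
Math.\ Soc.\ {\bf 218} (2012), no.\ 1024.

\bibitem{BK} H.\ Brenner and A.\ Kaid, {\em Syzygy bundles on
$\mathbb{P}^2$ and the Weak Lefschetz Property}, Illinois J.\ Math.\
{\bf 51} (2007), 1299--1308.

\bibitem{holleben} T.\ Holleben, {\em Coinvariant stresses, Lefschetz
properties and random complexes}, arXiv:2501.12108.

\bibitem{MMN} J.\ Migliore, R.\ M.\ Mir\'o-Roig and U.\ Nagel, {\em
Monomial ideals, almost complete intersections and the Weak Lefschetz
Property}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 363} (2011), 229--257;
arXiv:0811.1023.

\bibitem{MNS} J.\ Migliore, U.\ Nagel and H.\ Schenck, {\em The weak
Lefschetz property for quotients by quadratic monomials}, Math.\ Scand.\
{\bf 126} (2020), 41--60.

\bibitem{stanley} R.\ Stanley, {\em Weyl groups, the hard Lefschetz
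theorem, and the Sperner property}, SIAM J.\ Algebraic Discrete Methods
{\bf 1} (1980), 168--184.

\bibitem{watanabe} J.\ Watanabe, {\em The Dilworth number of Artinian
rings and finite posets with rank function}, in: Commutative Algebra and
Combinatorics, Adv.\ Stud.\ Pure Math.\ {\bf 11}, North-Holland,
Amsterdam, 1987, 303--312.

\end{thebibliography}

\end{document}
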